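\documentclass{amsart}
\usepackage{a4wide, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\proofref}[1]{\noindent {\emph{Proof of Theorem} \ref{#1}.\ }}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\set}[2]{\{ #1 : #2 \}}
\newcommand{\genset}[1]{\langle #1 \rangle}
\newcommand{\trans}{\Omega^{\Omega}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\fsym}{\operatorname{FSym}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}

\title[Permutations in Maximal Subsemigroups]{Permutations in Maximal Subsemigroups of the Full Transformation Semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega$ be an infinite set and let $M$ be a maximal subsemigroup of the semigroup $\trans$ of all mappings of $\Omega$. We answer the three questions of East, Mitchell, and P\'eresse about the permutations in $M$. We prove that $M$ always contains every finitary permutation of some infinite subset of $\Omega$. If $\Omega$ is countable, then it can happen that the permutations in $M$ are exactly the finitary ones. For every $\Omega$ there is an $M$ containing no maximal subsemigroup of the symmetric group $\sym(\Omega)$. Finally, if $|\Omega|$ is regular, then some maximal subsemigroup of $\sym(\Omega)$ is not of the form $M\cap\sym(\Omega)$.
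\end{abstract}

\maketitle

\section{introduction and background}

Throughout, $\Omega$ is an infinite set, $\trans$ is the semigroup of all mappings from $\Omega$ to itself, and $\sym(\Omega)$ is its group of units. Mappings are composed from right to left, and $\genset{U}$ is the subsemigroup generated by $U$. A proper subsemigroup $M$ of a semigroup $S$ is \emph{maximal} if $\genset{M,u}=S$ for all $u\in S\setminus M$. The \emph{trace} of a subsemigroup $M$ of $\trans$ is $M\cap \sym(\Omega)$.

The \emph{support} $\supp(\pi)$ of a permutation $\pi$ is the set of points that it moves, and $\pi$ is \emph{finitary} if its support is finite. For $\Sigma\subseteq\Omega$, we write $\sym(\Sigma)$ for the group of permutations of $\Omega$ with support in $\Sigma$, and $\fsym(\Sigma)$ for its subgroup of finitary elements. A \emph{moiety} is a set $\Sigma\subseteq\Omega$ with $|\Sigma|=|\Omega\setminus\Sigma|$.

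The maximal subsemigroups of $\trans$ with trace $\sym(\Omega)$ were determined by Gavrilov \cite{Gavrilov} for countable $\Omega$, and by Pinsker \cite{Pinsker} in general. East, Mitchell, and P\'eresse \cite{EMP} classified those containing the pointwise stabiliser of a finite set, the stabiliser of an ultrafilter, or the stabiliser of a partition into finitely many moieties. Hampenberg and P\'eresse \cite{HP} have since studied the corresponding problem for the symmetric inverse monoid. Every semigroup in the lists of \cite{EMP} has as its trace either $\sym(\Omega)$ or a maximal subsemigroup of $\sym(\Omega)$. This led to the following questions, which are singled out at the end of Section 1 of \cite{EMP}.
\begin{enumerate}
\item[(Q1)] Is every maximal subsemigroup of $\sym(\Omega)$ the trace of a maximal subsemigroup of $\trans$?
\item[(Q2)] Is there a maximal subsemigroup of $\trans$ that contains no maximal subsemigroup of $\sym(\Omega)$?
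\item[(Q3)] Must a maximal subsemigroup of $\trans$ contain a permutation other than the identity?
\end{enumerate}
The authors of \cite{EMP} expected a positive answer to (Q2). We know of no earlier answer to any of the three questions. We show, in ZFC, that the answers are no, yes, and yes, respectively.

In Theorem \ref{finitary} we prove that every maximal subsemigroup of $\trans$ contains $\fsym(\Sigma)$ for some infinite $\Sigma$, which answers (Q3). In Theorem \ref{moiety} we answer (Q2) for every infinite $\Omega$. For countable $\Omega$ we go further: there is a maximal subsemigroup whose trace is exactly $\fsym(\Omega)$ (Theorem \ref{rigid}). So a trace can be countable and locally finite, and the answer to (Q3) cannot be improved to give a permutation with infinite support. Lastly, we give a counterexample to (Q1) whenever $|\Omega|$ is regular, and in particular when $\Omega$ is countable (Theorem \ref{not_trace}).

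Our method comes from the work of Mesyan, Mitchell, Morayne, and P\'eresse \cite{MMMP} on the Bergman-Shelah preorder, where maximal subsemigroups are not considered. In \cite[Theorem 4.1 and Lemma 6.2]{MMMP}, countably many possibilities are dealt with at once by defining a mapping separately on infinitely many disjoint sets. In \cite[Theorem 6.1]{MMMP}, continuum many requirements are kept from interfering by giving each its own member of an almost disjoint family. We use the first device to finish the proof of Theorem \ref{finitary}. The second is the basis of Theorem \ref{rigid}, where there is one requirement for each permutation with infinite support.

Two refinements of these results are not settled here. Is $\fsym(\Omega)$ the trace of a maximal subsemigroup when $\Omega$ is uncountable? Is there also a counterexample to (Q1) when $|\Omega|$ is singular?


\section{Finitary permutations}

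In this section we show that the trace of a maximal subsemigroup is never trivial.

\begin{thm}\label{finitary}
Let $M$ be a maximal subsemigroup of $\trans$. Then at least one of the following holds:
\begin{itemize}
\item[(i)] $\sym(\Sigma)\subseteq M$ for some infinite $\Sigma\subseteq\Omega$;
\item[(ii)] there is a finite, possibly empty, set $\Phi\subseteq\Omega$ such that every permutation in $M$ preserves $\Phi$, and every finitary permutation preserving $\Phi$ belongs to $M$.
\end{itemize}
In particular, $\fsym(\Sigma)\subseteq M$ for some infinite $\Sigma\subseteq\Omega$.
\end{thm}

For the rest of this section $M$ is a maximal subsemigroup of $\trans$. Note that $1_\Omega\in M$. Otherwise the semigroup $M\cup\{1_\Omega\}$ would equal $\trans$, and $M$ would contain a transposition but not its square.

If $\T$ is a family of subsets of $\Omega$, then we define
$$S(\T)=\set{g\in\trans}{g(T)\in\T\text{ for every }T\in\T\text{ on which }g\text{ is injective}}.$$
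This is a semigroup, since if $gh$ is injective on $T$, then $h$ is injective on $T$ and $g$ is injective on $h(T)$. When $\T$ is a uniform ultrafilter, $S(\T)$ is the semigroup called $U_2(\T,|\Omega|^+)$ in \cite{EMP}. We also define
$$\T_M=\set{T\subseteq\Omega}{f(\Omega)\subseteq T\text{ for some injection }f\in M}.$$

We need four lemmas.

\begin{lem}\label{dichotomy}
The semigroup $M$ is contained in $S(\T_M)$. Either $M=S(\T_M)$, or $\T_M$ contains every subset of $\Omega$ of cardinality $|\Omega|$.
\end{lem}
\proof
Suppose that $g\in M$ is injective on $T$, and that $f(\Omega)\subseteq T$ for an injection $f\in M$. Then $gf$ is an injection in $M$ with image in $g(T)$, and so $g(T)\in\T_M$. Hence $M\subseteq S(\T_M)$. If the inclusion is strict, then $S(\T_M)=\trans$. Since $\Omega\in\T_M$, the image of every injection then belongs to $\T_M$.
\qed

\begin{lem}\label{delete}
Let $t$ be a transposition and let $h=m_0tm_1\cdots tm_r$, where $m_0,\ldots,m_r\in M$. Put
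$$h_j=m_0tm_1\cdots tm_j,\qquad K=\bigcup_{j<r}h_j(\supp(t)),\qquad h'=m_0m_1\cdots m_r.$$
Then $K$ is finite, $h'\in M$, and $h'(z)=h(z)$ whenever $h(z)\notin K$.
\end{lem}
\proof
For $j<r$ write $h=h_jtg_j$, where $g_j=m_{j+1}t\cdots tm_r$. If $g_j(z)\in\supp(t)$, then $h(z)\in K$. So if $h(z)\notin K$, then in the evaluation of $h(z)$ every occurrence of $t$ fixes the point to which it is applied.
\qed\vspace{\baselineskip}

Since $1_\Omega\in M$, every element of $\genset{M,t}$ has the form in Lemma \ref{delete}. The set $\Phi$ in Theorem \ref{finitary} will be one of
\begin{align*}
\Gamma&=\set{z\in\Omega}{z\in f(\Omega)\text{ for every injection }f\in M},\\
\Delta&=\set{z\in\Omega}{p^{-1}(p(z))=\{z\}\text{ for every surjection }p\in M}.
\end{align*}

\begin{lem}\label{gamma}
Suppose that $M=S(\T_M)$. Then $\sym(\Gamma)\subseteq M$. If $\Gamma$ is finite, then Theorem \ref{finitary}(ii) holds with $\Phi=\Gamma$.
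\end{lem}
\proof
Every member of $\T_M$ contains $\Gamma$, and so is preserved by $\sym(\Gamma)$. This proves the first assertion.

Assume that $\Gamma$ is finite, and let $f\in M$ be injective. If $f(z)\in\Gamma$, then $f(z)\in ff'(\Omega)$, and hence $z\in f'(\Omega)$, for every injection $f'\in M$. Thus $f^{-1}(\Gamma)\subseteq\Gamma$. Since $\Gamma$ is a finite subset of $f(\Omega)$, it follows that $f(\Gamma)=\Gamma$. In particular, every permutation in $M$ preserves $\Gamma$.

Let $\pi\in\fsym(\Omega\setminus\Gamma)$, let $K=\supp(\pi)$, and let $T\in\T_M$. Among the injections $f\in M$ with $f(\Omega)\subseteq T$, choose one for which $|f(\Omega)\cap K|$ is least. Then $ff'(\Omega)\cap K=f(\Omega)\cap K$ for every injection $f'\in M$. So if $f(z)\in K$, then $z\in\Gamma$ and hence $f(z)\in\Gamma$, which is impossible. Therefore $f(\Omega)\subseteq T\setminus K\subseteq\pi(T)$, and $\pi(T)\in\T_M$. Hence $\fsym(\Omega\setminus\Gamma)\subseteq M$. This group and $\sym(\Gamma)$ generate all the finitary permutations preserving $\Gamma$.
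\qed

\begin{lem}\label{delta}
The following hold:
\begin{itemize}
\item[(i)] $\sym(\Delta)\subseteq M$;
\item[(ii)] if $\Delta$ is finite and $K$ is a finite subset of $\Omega\setminus\Delta$, then there is $p\in M$ with $p(\Omega\setminus K)=\Omega$;
\item[(iii)] if $\Delta$ is finite and non-empty, then Theorem \ref{finitary}(ii) holds with $\Phi=\Delta$.
\end{itemize}
\end{lem}
\proof
(i). We may assume that $\Delta\neq\emptyset$. Let $\pi\in\sym(\Delta)$. We claim that every surjection in $\genset{M,\pi}$ has the form $\rho p$, where $\rho\in\sym(\Omega)$ and $p$ is a surjection in $M$. A left factor of a surjection is surjective, and so we can use induction on the length of a product. If $m\in M$ and $\rho pm$ is surjective, then $pm$ is a surjection in $M$. Also $\rho p\pi=\rho\pi'p$, where $\pi'$ is the permutation that sends $p(z)$ to $p(\pi(z))$ for $z\in\Delta$ and fixes all other points. The claim follows.

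Hence no surjection in $\genset{M,\pi}$ identifies a point of $\Delta$ with another point. So $\genset{M,\pi}\neq\trans$, and $\pi\in M$ by maximality.\vspace{\baselineskip}

(ii). Let $p,q\in M$ be surjective and let $z\in\Delta$. The fibre of $qp$ containing $z$ is $\{z\}$, and so the fibre of $q$ containing $p(z)$ is $\{p(z)\}$. Thus $p(\Delta)\subseteq\Delta$. Since $\Delta$ is finite and its points are singleton fibres of $p$, we obtain
\begin{equation}\label{preimage}
p^{-1}(\Delta)=\Delta\quad\text{for every surjection }p\in M.
\end{equation}

For a surjection $p\in M$, let $Y(p)=\set{y\in\Omega}{p^{-1}(y)\subseteq K}$. This set is finite, and we choose $p$ so that it is as small as possible. If $q\in M$ is surjective, then $|Y(qp)|$ is the number of fibres of $q$ contained in $Y(p)$. By minimality, every point of $Y(p)$ is a singleton fibre of $q$. Hence $Y(p)\subseteq\Delta$. By \eqref{preimage}, the preimage of $Y(p)$ under $p$ lies in $K\cap\Delta=\emptyset$. So $Y(p)=\emptyset$, which means that $p(\Omega\setminus K)=\Omega$.\vspace{\baselineskip}

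(iii). By \eqref{preimage}, every permutation in $M$ preserves $\Delta$. In view of (i), it remains to prove that every transposition $t\in\fsym(\Omega\setminus\Delta)$ belongs to $M$.

We show by induction on $r$ that $h^{-1}(\Delta)=\Delta$ for every surjection $h=m_0tm_1\cdots tm_r$ with $m_0,\ldots,m_r\in M$. Let $h_j$, $K$, and $h'$ be as in Lemma \ref{delete}. For $j<r$ the mapping $h_j$ is surjective, and so $h_j^{-1}(\Delta)=\Delta$. Hence $K\cap\Delta=\emptyset$, and by (ii) there is $p\in M$ with $p(\Omega\setminus K)=\Omega$. The image of $h'$ contains $\Omega\setminus K$, and so $ph'$ is a surjection in $M$. Applying \eqref{preimage} to $p$ and to $ph'$ gives $(h')^{-1}(\Delta)=\Delta$. If $h(z)\in\Delta$, then $h'(z)=h(z)$, and so $z\in\Delta$. Thus $h^{-1}(\Delta)\subseteq\Delta$. Equality holds because $h$ is surjective and $\Delta$ is finite.

Since some permutation does not preserve $\Delta$, it follows that $\genset{M,t}\neq\trans$. Hence $t\in M$.
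\qed\vspace{\baselineskip}

\proofref{finitary}
If $M=S(\T_M)$, then the theorem follows from Lemma \ref{gamma}. If $\Delta\neq\emptyset$, then it follows from Lemma \ref{delta}. So, by Lemma \ref{dichotomy}, we may assume that $\Delta=\emptyset$ and that $\T_M$ contains every set of cardinality $|\Omega|$. We will show that (ii) holds with $\Phi=\emptyset$. Suppose, to the contrary, that some transposition $t$ is not in $M$. Then $\genset{M,t}=\trans$, and Lemma \ref{delete} applies to every mapping.

Let $s\in\trans$ be a surjection all of whose fibres are infinite. There are $s'\in M$ and a finite set $K$ such that $s'$ agrees with $s$ outside $s^{-1}(K)$. By Lemma \ref{delta}(ii), there is $p\in M$ with $p(\Omega\setminus K)=\Omega$. Put $q=ps'\in M$. For every $y\in\Omega$, the set $q^{-1}(y)$ contains a fibre of $s$, and so is infinite. Hence there are $e_0,e_1,\ldots\in\trans$ with pairwise disjoint images such that $qe_n=1_\Omega$ for all $n$. By the assumption on $\T_M$, there are also injections $f_0,f_1,\ldots\in M$ with pairwise disjoint images.

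Defining $h$ separately on each set $f_n(\Omega)$, we obtain $h\in\trans$ such that
$$hf_n=e_nt\quad\text{for all }n.$$
By Lemma \ref{delete}, there are $h'\in M$ and a finite set $K'$ such that $h'$ agrees with $h$ outside $h^{-1}(K')$. Choose $n$ with $e_n(\Omega)\cap K'=\emptyset$. Then $h'f_n=e_nt$, and so $t=qh'f_n\in M$, a contradiction.
\qed


\section{A trace that is not maximal}

The next theorem answers (Q2). It also shows that alternative (i) cannot be omitted from Theorem \ref{finitary}, since the trace it describes contains no transposition of a point in $\Sigma$ with a point outside $\Sigma$.

\begin{thm}\label{moiety}
Let $\Sigma$ be a moiety of $\Omega$. Then there is a maximal subsemigroup $M$ of $\trans$ with trace
$$H=\set{\pi\in\sym(\Omega)}{\Sigma\subseteq\pi(\Sigma)},$$
and $M$ contains no maximal subsemigroup of $\sym(\Omega)$.
\end{thm}

We use a standard consequence of Zorn's Lemma; compare \cite[Lemma 6.9]{MN}.

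\begin{lem}\label{zorn}
Let $T$ be a proper subsemigroup of a semigroup $S$, and suppose that $\genset{T,u}=S$ for some $u\in S$. Then $T$ is contained in a maximal subsemigroup of $S$.
\end{lem}
\proof
Choose a subsemigroup that is maximal subject to containing $T$ and omitting $u$. Any larger subsemigroup contains $u$, and so equals $S$.
\qed\vspace{\baselineskip}

\proofref{moiety}
Let $\T$ be the family of subsets of $\Omega$ that contain $\Sigma$. Then $S(\T)$ has trace $H$. It contains every injection that fixes $\Sigma$ pointwise, and every mapping that is not injective on $\Sigma$.

Let $\pi\in\sym(\Omega)\setminus H$, and choose $z\notin\Sigma$ with $\pi(z)\in\Sigma$. Let $f$ be an injection that fixes $\Sigma$ pointwise and whose image omits $z$. If $h\in\trans$, then $h=k\pi f$ for some $k\in\trans$. This equation places no condition on the value of $k$ at $\pi(z)$. So we may choose $k$ to be non-injective on $\Sigma$, and then $k\in S(\T)$. Hence $\genset{S(\T),\pi}=\trans$ for every permutation $\pi\notin H$. By Lemma \ref{zorn}, $S(\T)$ lies in a maximal subsemigroup $M$, and the trace of $M$ can only be $H$.

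The permutations $\pi$ for which $\Sigma\setminus\pi(\Sigma)$ is finite form a semigroup lying strictly between $H$ and $\sym(\Omega)$. So no subsemigroup of $H$ is maximal in $\sym(\Omega)$.
\qed


\section{Almost disjoint families}

In this section $\Omega$ is the set $\nat=\{0,1,2,\ldots\}$. We show that a maximal subsemigroup need not contain any permutation with infinite support.

\begin{thm}\label{rigid}
There is a maximal subsemigroup of $\nat^\nat$ whose trace is $\fsym(\nat)$.
\end{thm}

The semigroup will have the form $S(\T)$, and its maximality will follow from the next lemma. The factorisation in the proof is of the same kind as that in \cite[Lemma 2.3]{MMMP}.

\begin{lem}\label{criterion}
Let $\T$ be a non-empty family of subsets of $\nat$ such that:
\begin{itemize}
\item[(i)] $\T$ is closed under taking supersets and under removing finitely many points;
\item[(ii)] every member of $\T$ contains the image of an injection in $S(\T)$;
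\item[(iii)] some infinite set does not belong to $\T$.
\end{itemize}
Then $S(\T)$ is a maximal subsemigroup of $\nat^\nat$.
\end{lem}
\proof
Since $\nat\in\T$, an injection whose image is not in $\T$ does not belong to $S(\T)$. So $S(\T)$ is proper, by (iii).

Let $g\notin S(\T)$. Then $g$ is injective on some $T\in\T$ with $g(T)\notin\T$. By (ii), there is an injection $f\in S(\T)$ with $f(\nat)\subseteq T$. The mapping $gf$ is injective, and its image $B$ is not in $\T$. Given $h\in\nat^\nat$, let $k$ equal $h(gf)^{-1}$ on $B$ and be constant on $\nat\setminus B$. By (i), every member of $\T$ has infinitely many points outside $B$. So $k$ is injective on no member of $\T$, and hence $k\in S(\T)$. Therefore $h=kgf\in\genset{S(\T),g}$.
\qed\vspace{\baselineskip}

Let $E_0$ and $E_1$ be the sets of even and odd numbers. We call a subset of $\nat$ \emph{balanced} if it has infinite intersection with both $E_0$ and $E_1$. A family of infinite sets is \emph{almost disjoint} if distinct members have finite intersection.

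\begin{lem}\label{family}
There is a family $\R$ of balanced sets with the following property. For every $\pi\in\sym(\nat)\setminus\fsym(\nat)$ there is $A\in\R$ such that $\pi(A)\cap A'$ is not balanced for any $A'\in\R$.
\end{lem}
\proof
Every countably infinite set carries an almost disjoint family of cardinality $2^{\aleph_0}$ (see \cite[Chapter II, Theorem 1.3]{Kunen}), and this can be extended to a maximal one. Let $\A$ be the union of such a maximal family on $E_0$ and such a maximal family on $E_1$. Then every infinite subset of $\nat$ has infinite intersection with a member of $\A$.

List the elements of $\sym(\nat)\setminus\fsym(\nat)$ as $(\pi_\lambda)_{\lambda<2^{\aleph_0}}$. We define balanced sets $A_\lambda$ by recursion so that:
\begin{enumerate}
\item[$(\star)$] each of $A_\lambda$ and $\pi_\lambda(A_\lambda)$ is covered by two members of $\A$, and for all $\mu\leq\lambda$ neither $\pi_\mu(A_\mu)\cap A_\lambda$ nor $\pi_\lambda(A_\lambda)\cap A_\mu$ is balanced.
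\end{enumerate}
The family $\R=\set{A_\lambda}{\lambda<2^{\aleph_0}}$ is then as required.

Suppose that $A_\mu$ is defined for all $\mu<\lambda$, and write $\pi=\pi_\lambda$. Call a member of $\A$ \emph{fresh} if it has finite intersection with $A_\mu$ and with $\pi_\mu(A_\mu)$ for all $\mu<\lambda$. Fewer than $2^{\aleph_0}$ members of $\A$ fail to be fresh, and so each of $E_0$ and $E_1$ contains a fresh member.

We will find infinite sets $Y_0\subseteq E_0$ and $Y_1\subseteq E_1$ that satisfy (a), and also one of (b) and (c):
\begin{enumerate}
\item[(a)] one of $Y_0$ and $Y_1$ lies in a fresh member of $\A$;
\item[(b)] $\pi(Y_0\cup Y_1)$ lies in $E_0$ or in $E_1$;
\item[(c)] one of $\pi(Y_0)$ and $\pi(Y_1)$ lies in a fresh member of $\A$, and one of $Y_0$ and $Y_1$ contains no fixed point of $\pi$.
\end{enumerate}
There are two cases.\vspace{\baselineskip}

\noindent{\bf Case 1.} \emph{$\pi(E_i)$ is balanced for some $i\in\{0,1\}$.}

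Let $F\subseteq E_{1-i}$ be fresh, and choose $j$ such that $Y_{1-i}=F\cap\pi^{-1}(E_j)$ is infinite. The set $Y_i=E_i\cap\pi^{-1}(E_j)$ is also infinite, and (a) and (b) hold.\vspace{\baselineskip}

\noindent{\bf Case 2.} \emph{Neither $\pi(E_0)$ nor $\pi(E_1)$ is balanced.}

Since $\pi(E_0)$ and $\pi(E_1)$ are infinite and partition $\nat$, each of them differs from one of $E_0$ and $E_1$ by a finite set. Choose $i$ such that $E_i\cap\supp(\pi)$ is infinite, and let $F\subseteq E_{1-i}$ be fresh. If $F\setminus\supp(\pi)$ is infinite, then put
$$Y_{1-i}=F\setminus\supp(\pi),\qquad Y_i=E_i\cap\supp(\pi).$$
Otherwise, choose a fresh $F'$ in the set $E_j$ that differs finitely from $\pi(E_i)$, and put
$$Y_{1-i}=F\cap\supp(\pi),\qquad Y_i=E_i\cap\pi^{-1}(F').$$
Either way, $Y_0$ and $Y_1$ are infinite, and (a) and (c) hold.\vspace{\baselineskip}

Conditions (a), (b), and (c) pass to infinite subsets of $Y_0$ and $Y_1$. By the maximality of $\A$, we may therefore assume that each of $Y_0$, $Y_1$, $\pi(Y_0)$, and $\pi(Y_1)$ lies in a single member of $\A$. By choosing points alternately from $Y_0$ and $Y_1$, avoiding finitely many points at each step, we may also assume that $\pi(x)\neq y$ for all distinct $x,y\in Y_0\cup Y_1$. Put $A_\lambda=Y_0\cup Y_1$.

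It remains to verify the second part of $(\star)$. By (a), the set $\pi_\mu(A_\mu)\cap A_\lambda$ is not balanced for $\mu<\lambda$. If $\pi(A_\lambda)$ is not balanced, then there is nothing more to prove. Otherwise (c) holds, and $\pi(A_\lambda)\cap E_0$ and $\pi(A_\lambda)\cap E_1$ are the sets $\pi(Y_0)$ and $\pi(Y_1)$ in some order. One of them lies in a fresh member of $\A$, and so $\pi(A_\lambda)\cap A_\mu$ is not balanced for $\mu<\lambda$. Finally, $\pi(A_\lambda)\cap A_\lambda$ consists of fixed points of $\pi$. By (c), it lies in $E_0$ or in $E_1$.
\qed\vspace{\baselineskip}

\proofref{rigid}
Let $\R$ be as in Lemma \ref{family}. For each $A\in\R$ choose an injection $f_A\in\nat^\nat$ such that
$$f_A(E_0)\subseteq A\cap E_0,\qquad f_A(E_1)\subseteq A\cap E_1,\qquad f_A(n)>n\text{ for all }n\in\nat.$$
Let $W=\genset{\set{f_A}{A\in\R}}$ and let
$$\T=\set{T\subseteq\nat}{w(\nat)\subseteq T\text{ for some }w\in W}.$$
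Every $w\in W$ is an injection that preserves parity, and so $w(\nat)$ is balanced.

We check the conditions of Lemma \ref{criterion}. If $w(\nat)\subseteq T$ and $k\geq 1$, then $w^k(\nat)\subseteq T\setminus\{0,\ldots,k-1\}$. This gives (i). Since $W$ is a semigroup, $W\subseteq S(\T)$, which gives (ii). Condition (iii) holds because $E_0\notin\T$. Hence $S(\T)$ is maximal. By (i), it contains $\fsym(\nat)$.

Let $\pi$ be a permutation with infinite support, and let $A\in\R$ be given by Lemma \ref{family}. Then $A\in\T$. Suppose that $w(\nat)\subseteq\pi(A)$ for some $w\in W$, and let $f_{A'}$ be the leftmost factor in an expression for $w$. Then the balanced set $w(\nat)$ lies in $\pi(A)\cap A'$, contrary to the choice of $A$. So $\pi(A)\notin\T$, and $\pi\notin S(\T)$.
\qed


\section{Piecewise increasing permutations}

The final theorem gives a negative answer to (Q1).

\begin{thm}\label{not_trace}
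Suppose that $|\Omega|$ is regular. Then there is a maximal subsemigroup $G$ of $\sym(\Omega)$ such that every maximal subsemigroup of $\trans$ containing $G$ contains $\sym(\Omega)$. In particular, $G$ is not the trace of a maximal subsemigroup of $\trans$.
\end{thm}

We identify $\Omega$ with the regular cardinal $\kappa=|\Omega|$, and call a set \emph{small} if it has cardinality less than $\kappa$. A subset of $\kappa$ is small if and only if it is bounded, and every other subset has order type $\kappa$.

Let $P$ be the set of those $\pi\in\sym(\kappa)$ for which all but a small part of $\kappa$ is covered by finitely many sets on each of which $\pi$ is increasing. Then $P$ is a group. For $\kappa=\aleph_0$ it goes back to Stoller \cite{Stoller}, as an example of a proper subgroup that is transitive on moieties. We use two properties of $P$:
\begin{enumerate}
\item[(P1)] every increasing bijection between moieties extends to an element of $P$;
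\item[(P2)] if $|A|=|B|$ and $|\kappa\setminus A|=|\kappa\setminus B|$, then $x(A)=B$ for some $x\in P$.
\end{enumerate}
For (P1), use the increasing bijection between the complements. For (P2), use (P1) if $A$ is a moiety, and a permutation with small support otherwise.

\begin{lem}\label{rank_one}
There is $u\in\sym(\kappa)\setminus P$ such that $\genset{P,u}=\sym(\kappa)$.
\end{lem}
\proof
Partition $\kappa$ into consecutive intervals $J_\alpha$ for $0<\alpha<\kappa$, where $J_\alpha$ is identified with $\alpha\times\alpha$ in the lexicographic order. Let $u$ act on each $J_\alpha$ by $u(\xi,\eta)=(\eta,\xi)$. If $n$ is finite and $\alpha>n$, then $u$ is decreasing on the $n+1$ points $(i,n-i)$ of $J_\alpha$. Since a small set meets only boundedly many of the intervals, $u\notin P$. As $u$ is an involution, $U=\genset{P,u}$ is a group.

Fix a moiety $\Sigma$. Call a permutation of $\Sigma$ \emph{local} if it preserves each part of a partition of $\Sigma$ into consecutive small intervals $K_\beta$, $\beta<\kappa$. Let $y$ be such a permutation. Choose ordinals $\gamma_\beta<\kappa$ such that $\gamma_\beta$ is at least the order type of $K_\beta$, and $\gamma_\beta>\gamma_\delta+1$ for all $\delta<\beta$. If $z$ and $y(z)$ occupy positions $\xi$ and $\eta$ in $K_\beta$, then put $\phi(z)=(\xi,\eta)\in J_{\gamma_\beta}$. The mappings $z\mapsto\phi(z)$ and $u\phi(z)\mapsto y(z)$ are increasing bijections between moieties. By (P1), they extend to elements $x_1$ and $x_2$ of $P$, and $x_2ux_1\in U$ extends $y$.

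Every permutation $y$ of $\Sigma$ is a product of at most two local permutations. To see this, identify $\Sigma$ with $\kappa$. If $\kappa$ is uncountable, then the ordinals $\alpha$ with $y([0,\alpha))=[0,\alpha)$ form a closed unbounded set, and so $y$ is itself local. For $\kappa=\aleph_0$ the fact is used in \cite{BS}, and we recall the argument. Choose $0=n_0<n_1<\cdots$ such that $y$ and $y^{-1}$ map $[0,n_i)$ into $[0,n_{i+1})$. Then
$$[0,n_{2i})\subseteq y([0,n_{2i+1}))\subseteq[0,n_{2i+2}).$$
So there is a permutation $v$, preserving every interval $[n_{2i},n_{2i+2})$, such that $vy$ preserves every interval $[0,n_{2i+1})$. Both $v^{-1}$ and $vy$ are local.

It follows, using (P1) again, that every bijection between moieties extends to an element of $U$. The group $P$ contains an involution whose support is a moiety. Conjugating it, we find that $U$ contains all such involutions. Every element of order at most $2$ in $\sym(\kappa)$ is a product of two of these, and every permutation is a product of two elements of order at most $2$. Hence $U=\sym(\kappa)$.
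\qed\vspace{\baselineskip}

A \emph{transversal} of $f\in\trans$ is a set containing exactly one point of each non-empty fibre of $f$. Let $c(f)$ be the cardinality of the complement of a transversal, and let $d(f)=|\Omega\setminus f(\Omega)|$. By the theorem of Gavrilov and Pinsker, in the form stated in \cite[Section 2.1]{EMP}, the following are proper subsemigroups of $\trans$ containing $\sym(\Omega)$ when $\kappa$ is regular and $\aleph_0\leq\mu\leq\kappa$:
\begin{align*}
S_1&=\set{f\in\trans}{c(f)=0\text{ or }d(f)>0},\\
S_3(\mu)&=\set{f\in\trans}{c(f)<\mu\text{ or }d(f)\geq\mu},\\
S_5&=\set{f\in\trans}{f\text{ has fewer than }\kappa\text{ fibres of cardinality }\kappa}.
\end{align*}

\begin{lem}\label{forces}
Every maximal subsemigroup $M$ of $\trans$ that contains $P$ contains $\sym(\Omega)$.
\end{lem}
\proof
Suppose that $\sym(\Omega)\not\subseteq M$. By maximality, $M$ is contained in none of $S_1$, $S_3(\mu)$, and $S_5$. Since $P\subseteq M\subseteq S(\T_M)$, property (P2) gives $\sym(\Omega)\subseteq S(\T_M)$. So $M\neq S(\T_M)$ and, by Lemma \ref{dichotomy}, there is an injection $f\in M$ whose image is a moiety.

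Let $\mu$ be the least cardinal such that no surjection $q\in M$ has $c(q)\geq\mu$. An element of $M\setminus S_1$ is surjective but not injective, and its powers show that $\mu$ is infinite. Suppose that $\mu\leq\kappa$, and let $k\in M\setminus S_3(\mu)$. Then $c(k)\geq\mu>d(k)$, and so some surjection $q\in M$ has $c(q)\geq d(k)$. By (P2), there is $x\in P$ mapping the small set $\Omega\setminus k(\Omega)$ into the complement of a transversal of $q$. Then $qxk\in M$ is surjective and $c(qxk)\geq c(k)\geq\mu$, a contradiction. Hence $\mu>\kappa$, and $M$ contains a surjection $q$ with a transversal $B$ that is a moiety.

Let $g\in M\setminus S_5$, and let $C$ be a moiety such that $|g^{-1}(z)|=\kappa$ for all $z\in C$. Choose $x\in P$ with $x(C)=B$. Then $p=qxg$ belongs to $M$, and $|p^{-1}(z)|=\kappa$ for all $z\in\Omega$.

Now let $y\in\sym(\Omega)$ be arbitrary, and let $(a_\xi)_{\xi<\kappa}$ be the increasing enumeration of $f(\Omega)$. Since $\kappa$ is regular and the fibres of $p$ are unbounded, we can recursively choose an increasing sequence $(b_\xi)_{\xi<\kappa}$ with $p(b_\xi)=y(f^{-1}(a_\xi))$. Its terms form a transversal of $p$, and hence a moiety. By (P1), some $x'\in P$ maps $a_\xi$ to $b_\xi$ for all $\xi$. Then $y=px'f\in M$. So $\sym(\Omega)\subseteq M$, contrary to our assumption.
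\qed\vspace{\baselineskip}

\proofref{not_trace}
By Lemmas \ref{rank_one} and \ref{zorn}, the group $P$ is contained in a maximal subsemigroup $G$ of $\sym(\Omega)$. By Lemma \ref{forces}, every maximal subsemigroup of $\trans$ containing $G$ has trace $\sym(\Omega)$.
\qed


\end{document}
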